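# Integer-valued Witt invariants of modular categories from Hodge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit homomorphisms to $\mathbb Z$ from the Witt group of modular categories whose twists have odd order. They are the Hodge degrees of certain one-dimensional spaces of conformal blocks. We compute them for quantum $\mathfrak{sl}_N$ and show that together they have image of infinite rank.

## 1. Introduction

### 1.1. Field theories and Witt classes

Bartlett, Douglas, Schommer-Pries and Vicary [BDSV] proved that a once-extended 3-dimensional topological field theory amounts to a modular category together with a root of its anomaly. Given this classification, one wants to know which theories admit a topological boundary, and which pairs of theories can meet along a topological interface. The answer is governed by the Witt group $\mathcal W$ of Davydov, Müger, Nikshych and Ostrik [DMNO], in which non-degenerate braided fusion categories are taken modulo Drinfeld centers; see [FSV].

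The anomaly is a Witt invariant, but it is a root of unity, and $\mathcal W$ has infinite rank. In this paper we construct invariants with values in $\mathbb Z$.

Call a modular category *odd* if all its twists have odd order. Write $\mathcal W_{\rm odd}\subset\mathcal W$ for the subgroup of classes of odd modular categories. Let $\tau$ be the automorphism of the field generated by the roots of unity of odd order which squares each of them. In an odd modular category $\mathcal C$ there is, for every $k\in\mathbb Z$, a unique simple object $\mathrm{St}_k$ such that
$$S_{X,\mathrm{St}_k}/S_{\mathbf 1,\mathrm{St}_k}=\tau^k(d_X)\qquad\text{for all simple }X.$$
We call these the *Steinberg objects* and put $\mathrm{St}=\mathrm{St}_{-1}$. They are self-dual, and $\operatorname{Hom}(\mathbf 1,\mathrm{St}\otimes\mathrm{St}\otimes\mathrm{St}_k)$ is always a line.

By a theorem of Godfard [G], spaces of conformal blocks carry Hodge gradings. So this line has a degree, and we define
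$$H_k(\mathcal C)=2\deg\operatorname{Hom}(\mathbf 1,\mathrm{St}\otimes\mathrm{St}\otimes\mathrm{St}_k)-2\deg\operatorname{Hom}(\mathbf 1,\mathrm{St}\otimes\mathrm{St})-\deg\operatorname{Hom}(\mathbf 1,\mathrm{St}_k\otimes\mathrm{St}_k).$$

**Theorem 1.** *The number $H_k(\mathcal C)$ is an integer, and it depends only on the Witt class of $\mathcal C$. It defines a group homomorphism $H_k\colon\mathcal W_{\rm odd}\to\mathbb Z$.*

Field automorphisms act on $\mathcal W_{\rm odd}$, so each $\sigma\in\operatorname{Aut}(\mathbb C)$ gives further homomorphisms $\mathcal C\mapsto H_k(\mathcal C^\sigma)$. If one of these is nonzero on $\mathcal C$, then no positive number of copies of the theory has a topological boundary.

For odd integers $3\le N<n$, let $\mathcal C(N,n)$ be the unitary modular category of $\mathfrak{sl}_N$ at level $n-N$. It is odd. Given $\sigma$, choose $u$ with $\sigma(e^{2\pi i/n})=e^{4\pi iu/n}$, and set
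$$\varepsilon(z)=\operatorname{sgn}\sin\frac{2\pi uz}{n},\qquad G(y)=\sum_{z=1}^{y}\big(\varepsilon(z-1)+\varepsilon(z)\big)\quad(y\ge0).$$
Since $\varepsilon$ is odd and $n$-periodic, $G$ descends to an even function on $\mathbb Z/n$.

**Theorem 2.** *With $2$ inverted modulo $n$,*
$$H_k\big(\mathcal C(N,n)^\sigma\big)=\frac12\sum_{a=1}^{(N-1)/2}\big(G(2^{k+1}a)-G(2a)\big).$$

**Theorem 3.** *If $\sigma$ extends $\tau$, the homomorphism $\mathcal C\mapsto H_{-1}(\mathcal C^\sigma)$ is strictly negative on every $\mathcal C(N,n)$. Its value is $-(N^2-1)/8$ when $n\ge 2N-1$. As $\sigma$ varies over $\operatorname{Aut}(\mathbb C)$, these homomorphisms have joint image of infinite rank.*

These results fall short of a numerical description of the whole Witt group. The construction needs twists of odd order, and we do not claim that the invariants are complete modulo torsion. They do not decide the question, raised in [DMNO], of whether affine Lie algebras generate the unitary part of $\mathcal W$.

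### 1.2. Numerical invariants of Witt classes

The numerical Witt invariants in the literature known to us are the central charge, the higher central charges of Ng, Schopieray and Wang [NSW], and the signatures of Ng, Rowell, Wang and Zhang [NRWZ]. All of them take values in torsion groups.

Elements of infinite order are usually found through the structure theory of [DMNO, DNO]. One passes to a completely anisotropic representative and factors it into simple categories. This requires knowing the étale algebras in the category, which is a hard problem even for quantum groups. The invariants $H_k$ can be computed on any odd representative, and our calculation for $\mathfrak{sl}_N$ uses nothing about its étale algebras.

### 1.3. Hodge structures and Galois symmetry

Godfard [G] constructed Hodge structures on the conformal blocks of every ribbon fusion category, and computed Hodge numbers for $SU(2)$. Belkale, Fakhruddin and Mukhopadhyay [BFM] gave a method for computing Hodge numbers of geometrically defined $\mathfrak{sl}_N$ local systems. Hodge numbers in general are not Witt invariants, since condensing an algebra replaces a space of conformal blocks by a small summand. Our task is to find spaces that survive every condensation.

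They come from Galois symmetry. For twists of odd order, Bantay's formula [B] for the Frobenius–Schur indicator becomes a fusion coefficient. This observation is due to Coste and Gannon [CG2], and we reprove it as Proposition 3.1.

The main new step is Proposition 3.2, which says that the multiplication of a Lagrangian algebra never vanishes on the resulting lines. The relevant structure constant is of the kind that appears in the Schur product criterion of Liu, Palcoux and Wu [LPW]. Positivity cannot show that it is nonzero. We show that it is a unit at the primes above $2$.

### 1.4. Overview

In Section 2 we define normalized Hodge degrees and show that the multiplication of an étale algebra has degree zero. In Section 3 we study the Steinberg objects. Section 4 combines these results to prove Theorem 1, and Section 5 proves Theorems 2 and 3. The Appendix treats the variations of Hodge structure of rank two that are used in Section 5.

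### 1.5. Conventions

- **Categories.** We work over $\mathbb C$, and unit objects are simple. We write $d_X$ for dimensions, $\theta_X$ for twists and $S$ for the unitary $S$-matrix.
- **Algebras.** An *étale algebra* is a commutative separable algebra $A$. It is *connected* if it contains $\mathbf 1$ exactly once. In that case the pairing $A\otimes A\to A\to\mathbf 1$ is non-degenerate [DMNO].
- **Functions.** We put $e(x)=e^{2\pi ix}$, and $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\mathbb Z$.
- **Signs.** Reversing the orientation convention for conformal blocks negates all Hodge degrees. This does not affect Theorem 1. For Theorems 2 and 3, the sign is fixed in the Appendix.

## 2. Hodge degrees

In this section $\mathcal C$ is any ribbon fusion category. We recall the Hodge structure on its conformal blocks, and then relate it to étale algebras.

### 2.1. The Hodge structure on conformal blocks

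For simple objects $X_1,\dots,X_m$, put
$$V(X_1,\dots,X_m)=\operatorname{Hom}(\mathbf 1,X_1\otimes\dots\otimes X_m).$$
This is the fiber of a local system on the moduli space of genus zero curves with $m$ framed points. Because twists have finite order, the local system extends to a smooth proper stack of twisted stable curves.

**Theorem 2.1** ([G]). *These local systems carry polarizable complex variations of Hodge structure, with rational Hodge degrees, for which the gluing, vacuum and permutation isomorphisms are isomorphisms of variations. Any two such structures differ by shifting the degrees on $V(X_1,\dots,X_m)$ by $\sum_i\delta(X_i)$, for some function $\delta$ with $\delta(\mathbf 1)=0$.*

We fix such a structure, with $V(\mathbf 1,\mathbf 1)$ in degree zero. We keep only one of the two Hodge indices and call it the degree. Spaces with two or three labels are then graded vector spaces. We write $n_X$ for the degree of the line $V(X,X^*)$.

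With four labels, the base has three boundary points. At each of them the Hodge grading is the tensor product grading on a decomposition such as
$$V(X_1,X_2,X_3,X_4)\cong\bigoplus_Z V(X_1,X_2,Z)\otimes V(Z,Z^*)^\vee\otimes V(Z^*,X_3,X_4).\tag{1}$$
We call the summands *channels*. The corresponding Dehn twist acts on the channel $Z$ by $\theta_Z$.

We will also use the theorem of the fixed part [D]: the Hodge components of a global flat section of a polarizable variation are themselves flat.

### 2.2. Normalized degrees

**Definition 2.2.** Let $X,Y,Z$ be self-dual simple objects with $\dim V(X,Y,Z)=1$. Their *normalized degree* is
$$H(X,Y,Z)=2\deg V(X,Y,Z)-n_X-n_Y-n_Z.$$

**Lemma 2.3.** *The normalized degree does not depend on the choice of Hodge structure. It is an integer, and it is additive under Deligne products. Moreover $H(X,X,\mathbf 1)=0$.*

*Proof.* A shift by $\delta$ cancels in the definition. The tensor product of Hodge structures for $\mathcal C$ and $\mathcal D$ is a Hodge structure for $\mathcal C\boxtimes\mathcal D$, which gives additivity. The last claim follows from the vacuum isomorphism.

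By Griffiths transversality, the decomposition of $V(X,Y,Y,X)$ by degree modulo $\mathbb Z$ is flat. Consider the vector corresponding to $\mathrm{id}_{X\otimes Y}$. At one boundary point it spans the channel $\mathbf 1$, which has degree $n_X+n_Y$. At another it has a nonzero component in the channel $Z$, which has degree $2\deg V(X,Y,Z)-n_Z$. These two degrees therefore differ by an integer. ∎

### 2.3. The degree of a multiplication

**Proposition 2.4.** *Let $A$ be a connected étale algebra in $\mathcal C$ with trivial twist. Let $X,Y,Z$ be as in Definition 2.2, each occurring exactly once in $A$. If the component $X\otimes Y\to Z$ of the multiplication is nonzero, then $H(X,Y,Z)=0$.*

*Proof.* For simple $U_1,U_2,W$, composition identifies $\operatorname{Hom}(U_1\otimes U_2,W)$ with
$$V(U_1,U_2,W^*)^\vee\otimes V(W,W^*),$$
and we grade it accordingly. Decomposing $A$ into simple objects then grades $\operatorname{Hom}(A\otimes A,A)$. Write the multiplication as $\mu=\sum_p\mu_p$ with $\mu_p$ of degree $p$, and put $\mu'=\sum_pp\,\mu_p$.

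The space $\operatorname{Hom}(A^{\otimes3},A)$ is the fiber of a polarizable variation. This variation is a sum of duals of four-point variations, tensored with constant lines. By (1), its Hodge gradings at two of the boundary points are the gradings obtained by composing binary morphisms in the two bracketings. The associator is parallel transport between these points.

The element $\mu(\mu\otimes1)=\mu(1\otimes\mu)$ is fixed by all braidings and twists, so it is a global flat section. By the theorem of the fixed part, its homogeneous components for the two gradings agree. Multiplying each component by its degree and summing gives
$$\mu'(\mu\otimes1)+\mu(\mu'\otimes1)=\mu'(1\otimes\mu)+\mu(1\otimes\mu').$$
Thus $\mu'$ is a Hochschild 2-cocycle. A separable algebra is projective as a bimodule over itself, so $\mu'$ is a coboundary:
$$\mu'=D\mu-\mu(D\otimes1)-\mu(1\otimes D)\qquad\text{for some }D\in\operatorname{End}(A).$$

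On a simple summand $U$ of multiplicity one, $D$ acts by a scalar $\delta_U$. Hence a nonzero component $U_1\otimes U_2\to W$ of $\mu$ between such summands is homogeneous of degree $\delta_W-\delta_{U_1}-\delta_{U_2}$.

The component $\mathbf 1\otimes\mathbf 1\to\mathbf 1$ gives $\delta_{\mathbf 1}=0$. For $U=X,Y,Z$, the component $U\otimes U\to\mathbf 1$ is nonzero because the pairing on $A$ is non-degenerate. It has degree $-n_U$, so $\delta_U=n_U/2$. Finally, the component $X\otimes Y\to Z$ gives
$$n_Z-\deg V(X,Y,Z)=\tfrac12(n_Z-n_X-n_Y),$$
which is the assertion. ∎

## 3. Steinberg objects

We now show that the triples $(\mathrm{St},\mathrm{St},\mathrm{St}_k)$ satisfy the hypotheses of Proposition 2.4 in every odd Drinfeld center.

### 3.1. Galois symmetry

Let $\mathcal C$ be modular, and let $M$ be the least common multiple of the orders of its twists. We use the following standard facts.

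**(a)** The functions $\chi_Y(X)=S_{XY}/S_{\mathbf 1Y}$, for $Y$ simple, are the distinct characters of the Grothendieck ring. A field automorphism $\sigma$ therefore defines a permutation $\hat\sigma$ of the simple objects by $\sigma\circ\chi_Y=\chi_{\hat\sigma Y}$. There are signs $\epsilon_X$ such that [CG1]
$$\sigma(S_{XY})=\epsilon_XS_{\hat\sigma X,Y}=\epsilon_YS_{X,\hat\sigma Y}.$$

**(b)** The dimensions $d_X$ are totally real and lie in $\mathbb Z[e(1/M)]$ [NS2].

**(c)** A prime of $\mathbb Z[e(1/M)]$ divides $\dim\mathcal C$ if and only if it divides $M$ [BNRW].

**(d)** The Frobenius–Schur indicator $\nu_2(X)$ is $\pm1$ if $X$ is self-dual and $0$ otherwise. It is given by [B, NS1]
$$\nu_2(X)=\sum_{U,W}N_{UW}^X\,S_{\mathbf 1U}S_{\mathbf 1W}\,\theta_U^2\theta_W^{-2}.$$

Suppose now that $M$ is odd, and extend $\tau$ to $\mathbb C$ in any way. Then $\mathrm{St}_k=\hat\tau^k\mathbf 1$. This object is self-dual because its character is real. The Steinberg objects of a Deligne product are the products of the Steinberg objects of the factors.

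### 3.2. The square of the Steinberg object

**Proposition 3.1** (cf. [CG2]). *In an odd modular category, $\mathrm{St}\otimes\mathrm{St}$ is the direct sum of all self-dual simple objects, each taken once.*

*Proof.* The entries $S_{X,\mathrm{St}}$ are real. The modular relation between $S$ and $T$ gives
$$\sum_US_{XU}\,\theta_U\,S_{U,\mathrm{St}}=\xi_X\,S_{X,\mathrm{St}},$$
where $\xi_X$ is a root of unity. Apply $\tau$, use (a), and recall that $\hat\tau\,\mathrm{St}=\mathbf 1$. For every simple $Y$ we find that
$$w_Y:=\sum_US_{YU}\,\theta_U^2\,S_{U\mathbf 1}$$
equals $S_{Y,\mathrm{St}}$ times a root of unity.

Now substitute the Verlinde formula into (d):
$$\nu_2(X)=\sum_Y\frac{|w_Y|^2\,\overline{S_{XY}}}{S_{\mathbf 1Y}}=\sum_Y\frac{S_{\mathrm{St},Y}^2\,\overline{S_{XY}}}{S_{\mathbf 1Y}}=N_{\mathrm{St},\mathrm{St}}^X.$$
The right side is non-negative, and the result follows. ∎

In particular $V(\mathrm{St},\mathrm{St},\mathrm{St}_k)$ is a line, and $H_k(\mathcal C)=H(\mathrm{St},\mathrm{St},\mathrm{St}_k)$.

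### 3.3. Steinberg objects in a Drinfeld center

Let $\mathcal F$ be a spherical fusion category. Let $R$ be the right adjoint of the forgetful functor $\mathcal Z(\mathcal F)\to\mathcal F$. Then $A=R(\mathbf 1)$ is a connected étale algebra with trivial twist, and $\dim R(V)=d_V\dim\mathcal F$. Under the adjunction
$$\operatorname{Hom}_{\mathcal Z(\mathcal F)}(Y,A)\cong\operatorname{Hom}_{\mathcal F}(Y,\mathbf 1),\tag{2}$$
multiplication in $A$ corresponds to the tensor product of morphisms to $\mathbf 1$ [DMNO].

Let $Y$ be an object of the center, with half-braiding $c_V\colon V\otimes Y\to Y\otimes V$. The algebra $K=K_0(\mathcal F)\otimes\mathbb C$ acts on $E(Y)=\operatorname{Hom}_{\mathcal F}(\mathbf 1,Y)$ by
$$V\cdot v=(\mathrm{id}_Y\otimes\operatorname{tr}_V)\big(c_V\circ(\mathrm{id}_V\otimes v)\big).$$
This action is natural in $Y$. The algebra $K$ is the corner of the tube algebra at the unit object. Consequently $Y\mapsto E(Y)$ is a bijection from the simple summands of $A$ to the irreducible $K$-modules, and $Y$ occurs in $A$ with multiplicity $\dim E(Y)$; see [M, O].

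If $V$ is itself central and $Y$ is simple, then $V\cdot v=\chi_Y(V)v$, up to replacing $V$ by its dual. Indeed, $\mathrm{id}_V\otimes v$ is the braiding applied to $v\otimes\mathrm{id}_V$, so the formula above becomes the partial trace of the double braiding.

**Proposition 3.2.** *Suppose that $\mathcal Z(\mathcal F)$ is odd. Then each $\mathrm{St}_k$ occurs exactly once in $A$, and the component $\mathrm{St}\otimes\mathrm{St}\to\mathrm{St}_k$ of the multiplication is nonzero.*

*Proof.* For $V$ in $\mathcal F$, the algebraic integer $d_V=\dim R(V)/\dim A$ lies in $\mathcal O=\mathbb Z[e(1/M)]$ by (b). So $V\mapsto\tau^k(d_V)$ is a one-dimensional representation of $K$. Restricting it to central objects shows that the corresponding summand of $A$ is $\mathrm{St}_k$. This proves the first claim.

For simple $V$ in $\mathcal F$, write
$$y_V=\tau^{-1}(d_V),\qquad z_V=\tau^k(d_V).$$
Choose morphisms $v\colon\mathbf 1\to\mathrm{St}$ and $w\colon\mathrm{St}\to\mathbf 1$ in $\mathcal F$ with $wv=1$. The endomorphism $(w\otimes\mathrm{id})\,c_V\,(\mathrm{id}\otimes v)$ of $V$ has trace $y_V$, so it is the scalar $y_V/d_V$. The half-braiding of $\mathrm{St}\otimes\mathrm{St}$ is the composite of two half-braidings of $\mathrm{St}$. Therefore
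$$(w\otimes w)\big(V\cdot(v\otimes v)\big)=y_V^2/d_V.$$

The central idempotent of $K$ belonging to the character $z$ is $\tau^k(\dim\mathcal F)^{-1}\sum_Vz_VV$. It acts on $E(\mathrm{St}\otimes\mathrm{St})$ as the projection $\pi$ onto the summand $\mathrm{St}_k$. Hence
$$(w\otimes w)\,\pi\,(v\otimes v)=\frac{\Gamma}{\tau^k(\dim\mathcal F)},\qquad\Gamma=\sum_V\frac{y_V^2\,z_V}{d_V}.$$
If $\Gamma\ne0$, then $w\otimes w$ is nonzero on the summand $\mathrm{St}_k$. By (2), this is the second claim.

Let $\mathfrak p$ be a prime of $\mathcal O$ above $2$. Since $M$ is odd, $\tau$ is the Frobenius element at $\mathfrak p$. In particular it fixes $\mathfrak p$, so $d_V$, $y_V$ and $z_V$ have the same valuation. There are two cases.

- If this valuation is zero, then $y_V^2\equiv\tau(y_V)=d_V$ modulo $\mathfrak p$. The term of $\Gamma$ indexed by $V$ is then congruent to $z_V$.
- If this valuation is positive, then both the term and $z_V$ have positive valuation. Again they are congruent.

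So $\Gamma$ is integral at $\mathfrak p$, and $\Gamma\equiv\sum_Vz_V$. The residue field has characteristic two, so
$$\Gamma^2\equiv\sum_Vz_V^2=\tau^k(\dim\mathcal F)\pmod{\mathfrak p}.$$
By (c), $\mathfrak p$ does not divide $\dim\mathcal Z(\mathcal F)=(\dim\mathcal F)^2$. Hence $\Gamma\ne0$. ∎

## 4. Hodge degrees and Witt classes

We can now prove the main result.

**Theorem 1.** *The number $H_k(\mathcal C)$ is an integer, and it depends only on the Witt class of $\mathcal C$. It defines a group homomorphism $H_k\colon\mathcal W_{\rm odd}\to\mathbb Z$.*

*Proof.* By Proposition 3.1 and Lemma 2.3, $H_k$ is a well-defined integer and is additive under Deligne products.

Suppose that $\mathcal C$ is odd and Witt trivial. By [DMNO], it contains a connected étale algebra $A$ for which the free module functor lifts to a braided equivalence $\mathcal C\simeq\mathcal Z(\mathcal C_A)$. This equivalence takes $A$ to $R(\mathbf 1)$.

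We check that the equivalence respects ribbon structures. Let $\beta$ be the pairing on $A$. Commutativity and the balancing axiom give $\beta(\theta_A\otimes\theta_A)=\beta$. The ribbon axiom gives $\beta(\theta_A\otimes1)=\beta(1\otimes\theta_A)$. Since $\beta$ is non-degenerate, $\theta_A^2=1$. The twists have odd order, so $\theta_A=1$.

It follows that $\mathcal C_A$ is spherical and that the free module functor preserves dimensions [KO]. Thus $\mathcal C\simeq\mathcal Z(\mathcal C_A)$ as modular categories. Propositions 3.2 and 2.4 now give $H_k(\mathcal C)=0$.

Finally, let $\mathcal C$ and $\mathcal D$ be odd and Witt equivalent. Then $\mathcal C\boxtimes\mathcal D^{\rm rev}$ and $\mathcal D\boxtimes\mathcal D^{\rm rev}$ are odd and Witt trivial. Hence $H_k(\mathcal C)=-H_k(\mathcal D^{\rm rev})=H_k(\mathcal D)$. ∎

**Remark 4.1.** The invariants extend uniquely, with rational values, to all classes that have a nonzero multiple in $\mathcal W_{\rm odd}$. By level-rank duality, this includes $\mathfrak{sl}_N$ at level $n-N$ for every $N$ and every odd $n>N$.

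## 5. Calculations in type $A$

In this section we compute $H(\mathrm{St},\mathrm{St},Y)$ for every self-dual simple object $Y$ of $\mathcal C(N,n)^\sigma$. Neighboring objects $Y$ appear together as the channels of two spaces of dimension two, and Lemma A.1 compares their degrees.

### 5.1. Weights

Write $N=2r+1$. Simple objects correspond to integer sequences $l_1>\dots>l_N$ with $l_1-l_N<n$, taken modulo translation. The sequence is the highest weight plus $\rho$, and duality negates and reverses it.

Let $\omega$ be the vector representation. The summands of $l\otimes\omega$ are the allowed sequences obtained by raising one entry of $l$ by $1$. Those of $l\otimes\Lambda^2\omega$ are obtained by raising two distinct entries. All of them have multiplicity one.

The twist of $l$ in $\mathcal C(N,n)$ is $e(h_l)$, where $h_l\in\frac1{Nn}\mathbb Z$ is the conformal weight. If $l'$ is obtained by raising $l_i$, and $\bar l$ is the mean of the entries of $l$, then
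$$h_{l'}-h_l=\frac{2(l_i-\bar l)+1-1/N}{2n}.\tag{3}$$
In particular,
$$h_\omega=\frac{N-1/N}{2n},\qquad h_{\mathrm{Sym}^2\omega}=2h_\omega-\frac1{Nn}+\frac1n,\qquad h_{\Lambda^2\omega}=2h_\omega-\frac1{Nn}-\frac1n.$$

Choose an odd integer $j$ with $\sigma(e(1/Nn))=e(j/Nn)$. Then $j\equiv2u\pmod n$, and the twist of $l$ in $\mathcal C(N,n)^\sigma$ is $e(jh_l)$. For nonzero $y\in\mathbb Z/n$, put $b(y)=((jy/n))$. Inside $b$, the symbol $\frac12$ denotes the inverse of $2$ modulo $n$. Since $((2x))-2((x))=\frac12\operatorname{sgn}\sin2\pi x$ whenever $2x\notin\mathbb Z$, we have
$$b(2y)-2b(y)=\tfrac12\varepsilon(2y).\tag{4}$$

A self-dual object has a unique representative of the form $(l_1,\dots,l_r,0,-l_r,\dots,-l_1)$. So self-dual objects correspond to $r$-element subsets of $\{1,\dots,(n-1)/2\}$, and the unit corresponds to $\{1,\dots,r\}$.

In $\mathcal C(N,n)$, the character $\chi_l$ of such an object evaluates Weyl characters on the matrix with eigenvalues $e(l_i/n)$. Therefore the entries of $\mathrm{St}_k$ are the residues
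$$2^ka \bmod n,\qquad -r\le a\le r.\tag{5}$$
The same holds in $\mathcal C(N,n)^\sigma$, since $\sigma$ commutes with $\tau$.

### 5.2. Moving one entry

**Proposition 5.1.** *Let $Y$ and $Y'$ be self-dual simple objects. Suppose that the subset for $Y'$ is obtained from the subset for $Y$ by replacing $x$ with $x+1$. Then*
$$H(\mathrm{St},\mathrm{St},Y')-H(\mathrm{St},\mathrm{St},Y)=\tfrac12\big(G(2x+2)-G(2x)\big).$$

*Proof.* We have $1\le x\le(n-3)/2$. Put $d=2x+1$. Let $X$ be the sequence obtained from $Y$ by lowering the entry $-x$ to $-x-1$. Then $X\otimes\omega$ contains $Y$ and $Y'$, and (3) gives
$$h_{Y'}-h_Y=\frac dn,\qquad\frac{h_{Y'}+h_Y}2-h_X=\frac1{2Nn}.\tag{6}$$

The sequence $X^*$ is obtained from $X$ by raising the two entries $x$ and $-x-1$. It follows that $Y$ and $Y'$ are the only summands of $X\otimes\omega$ whose duals are also summands. For $Z=Y,Y'$, put
$$g(Z)=2\deg V(X,\omega,Z)-n_Z.$$

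*First consider $V(X,\omega,X,\omega)$.* At two of the boundary points its channels are $Y$ and $Y'$, with degrees $g(Y)$ and $g(Y')$. So it has dimension two. Since $X^*$ occurs once in $X\otimes\Lambda^2\omega$, the channels at the third point come from $\Lambda^2\omega$ and $\mathrm{Sym}^2\omega$.

By (6), the three mean conformal weights of the channels add up to $2h_X+2h_\omega$. So Lemma A.1 applies with $(t_1,t_2,t_3)=\frac jn(d,d,2)$. It gives
$$g(Y')-g(Y)=2b(d)-b(d+1)-b(d-1).\tag{7}$$

*Next consider $V(X,\omega,\mathrm{St},\mathrm{St})$.* By Proposition 3.1, its channels at the first boundary point are again $Y$ and $Y'$, and each is a line. The channel $Z$ has degree
$$\tfrac12\big(g(Z)+H(\mathrm{St},\mathrm{St},Z)\big)+n_{\mathrm{St}}.$$

To find the other channels, use (5) with $k=-1$. Modulo $n$, the entries of $\mathrm{St}$ form two separated blocks of consecutive residues. One block is centered at $0$ and has odd length $s$. The other is centered at $n/2$ and has even length $s'$, where $\{s,s'\}=\{r,r+1\}$. Exactly two entries can be raised, namely
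$$p=\frac{s-1}2\qquad\text{and}\qquad p'=\frac{s'-1-n}2.$$
So $\mathrm{St}\otimes\omega$ has two summands, $W$ and $W'$.

Both occur as channels at each of the other two boundary points. Otherwise the Dehn twists at those two points would be scalars. By the lantern relation the first Dehn twist would then be a scalar too, contradicting $\theta_Y\ne\theta_{Y'}$.

By (3), $h_W-h_{W'}=m/n$, where $m=p-p'=(n\pm1)/2$. Since $2(p+p')=N-2-n$, equations (3) and (6) also give
$$\frac{h_Y+h_{Y'}}2+(h_W+h_{W'})-(h_X+h_\omega+2h_{\mathrm{St}})=-\frac12.$$
We therefore use $j(h_{Y'}+1)$ as the exponent of $\theta_{Y'}$. Then Lemma A.1 applies with $(t_1,t_2,t_3)=\frac jn(d+n,m,m)$.

Modulo $n$ we have $(d+n)/2\equiv x+\frac12$ and $m\equiv\pm\frac12$. So the degree of the channel $Y'$ exceeds that of the channel $Y$ by
$$2b(d)-b(x)-b(x+1)-2b(x+\tfrac12).\tag{8}$$
In both applications of the lemma, the non-integrality hypotheses hold because $1\le x\le(n-3)/2$.

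The difference we want is twice (8) minus (7), that is,
$$\big[b(2x)-2b(x)\big]+2\big[b(2x+1)-2b(x+\tfrac12)\big]+\big[b(2x+2)-2b(x+1)\big].$$
By (4), this equals $\frac12\big(\varepsilon(2x)+2\varepsilon(2x+1)+\varepsilon(2x+2)\big)$, as claimed. ∎

### 5.3. The invariants

*Proof of Theorem 2.* Every $r$-element subset of $\{1,\dots,(n-1)/2\}$ can be reached from $\{1,\dots,r\}$ by the moves of Proposition 5.1. Since $H(\mathrm{St},\mathrm{St},\mathbf 1)=0$, we obtain
$$H(\mathrm{St},\mathrm{St},l)=\frac12\sum_{a=1}^r\big(G(2l_a)-G(2a)\big)$$
for every self-dual $l$. Now substitute (5), and use that $G$ is an even function on $\mathbb Z/n$. ∎

*Proof of Theorem 3.* Suppose that $\sigma(e(1/n))=e(2/n)$, so that $u=1$. Then $G(y)=2\|y\|-1$ for $y\not\equiv0$, where $\|y\|$ is the distance from $y$ to $n\mathbb Z$. Theorem 2 becomes
$$H_{-1}\big(\mathcal C(N,n)^\sigma\big)=\sum_{a=1}^r\big(a-\|2a\|\big).$$
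If $4r<n$, this is $-r(r+1)/2=-(N^2-1)/8$.

In general, the terms are negative for $a<n/3$ and positive for $n/3<a\le(n-1)/2$. Their sum over $1\le a\le(n-1)/2$ is zero, because doubling permutes the nonzero residues up to sign. So every partial sum with $1\le r<(n-1)/2$ is negative.

Suppose instead that $\sigma$ fixes $e(1/n)$. Then $\varepsilon(z)=(-1)^z$ for $0<z<n$. So $G$ is constant on nonzero residues, and all the $H_k$ vanish.

For each prime $q\ge5$, choose $\sigma_q$ squaring $e(1/q)$ and fixing $e(1/q')$ for all other primes $q'$. The matrix $H_{-1}\big(\mathcal C(3,q')^{\sigma_q}\big)$, indexed by primes $q,q'\ge5$, is then minus the identity. So the joint image has infinite rank. ∎

## Appendix A. Variations of rank two

The following lemma is a form of the classical theory of the hypergeometric equation; compare [BH]. We include a proof because we need to know which channel has the larger degree.

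**Lemma A.1.** *Suppose that $V(X_1,X_2,X_3,X_4)$ has dimension two. Suppose that its channels $Z_i^\pm$ at the $i$-th boundary point have twists $e(\alpha_i\pm t_i/2)$, for real numbers $\alpha_i,t_i$ such that*
$$e(\alpha_1+\alpha_2+\alpha_3)=\theta_{X_1}\theta_{X_2}\theta_{X_3}\theta_{X_4}.$$
*Suppose that none of the numbers $t_i$ and $(t_1\pm t_2\pm t_3)/2$ is an integer. Then the degree of the channel $Z_1^+$ exceeds that of $Z_1^-$ by*
$$\Delta=2((t_1))-\sum_{\pm,\pm}\Big(\!\Big(\frac{t_1\pm t_2\pm t_3}2\Big)\!\Big).$$

*Proof.* The number $\Delta$ is odd in $t_1$ and even in $t_2$ and $t_3$. It does not change when we add integers with even sum to the $t_i$. For $0<t_1<1$, direct evaluation gives
$$\Delta+1=\#\Big\{\text{signs }\pm\ :\ \operatorname{dist}\big(\tfrac12(t_2\pm t_3),\mathbb Z\big)<\tfrac12t_1\Big\}.\tag{9}$$

Let $M_i$ be $e(-\alpha_i)$ times the $i$-th Dehn twist. These matrices lie in $SL_2(\mathbb C)$ and have traces $2\cos\pi t_i$. By the lantern relation, their product in a suitable order is $1$. Fricke's trace identity gives
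$$\operatorname{tr}(M_1M_2M_1^{-1}M_2^{-1})-2=16\prod_\pm\Big(\sin^2\frac{\pi t_1}2-\sin^2\frac{\pi(t_2\pm t_3)}2\Big).\tag{10}$$
This is nonzero, so the local system is irreducible.

If the two Hodge degrees are equal, the polarization is definite. Then (10) is negative, and (9) gives $\Delta=0$, as required.

Otherwise, Griffiths transversality and irreducibility force the degrees to differ by exactly $1$. The period map is then a non-constant equivariant holomorphic map to the hyperbolic disc. The local monodromy at the $i$-th boundary point is a rotation through some angle $2\pi\beta_i$, with $0<\beta_i<1$. The number $e(\beta_i)$ is the ratio of the twists of the two channels. Which degree appears in the numerator depends only on the orientation convention. We fix the sign of the degree, once for all categories, so that the channel of lower degree is in the numerator.

Pull back the hyperbolic metric to the sphere. Its cone angle at the $i$-th point is $2\pi(\beta_i+m_i)$ for some integer $m_i\ge0$, and it may have further branch points. The area is positive. By Gauss–Bonnet, all the $m_i$ vanish, there are no further branch points, and $\beta_1+\beta_2+\beta_3<1$.

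So the sphere is the double of a hyperbolic triangle with angles $\pi\beta_i$. The rotations about the vertices of this triangle have lifts to $SL_2$ with eigenvalues $e(\pm\beta_i/2)$, and the product of these lifts is $-1$.

Suppose that $Z_1^+$ has the lower degree, so that $t_1\equiv\beta_1\pmod 1$. Using the symmetries of $\Delta$ and the preceding paragraph, we may assume that
$$(t_1,t_2,t_3)=(\beta_1,\beta_2,\beta_3+1).$$
Both distances in (9) are then at least $(1-\beta_2-\beta_3)/2$, which exceeds $\beta_1/2$. Hence $\Delta=-1$. If $Z_1^-$ has the lower degree, replacing $t_1$ by $-t_1$ gives $\Delta=1$. ∎

## References

[B] P. Bantay, *The Frobenius–Schur indicator in conformal field theory*, Phys. Lett. B 394 (1997).

[BDSV] B. Bartlett, C. L. Douglas, C. J. Schommer-Pries, J. Vicary, *Modular categories as representations of the 3-dimensional bordism 2-category*, arXiv:1509.06811.

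[BFM] P. Belkale, N. Fakhruddin, S. Mukhopadhyay, *Motivic factorization of KZ local systems and deformations of representation and fusion rings*, preprint, 2023.

[BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).

[BNRW] P. Bruillard, S.-H. Ng, E. Rowell, Z. Wang, *Rank-finiteness for modular categories*, J. Amer. Math. Soc. 29 (2016).

[CG1] A. Coste, T. Gannon, *Remarks on Galois symmetry in rational conformal field theories*, Phys. Lett. B 323 (1994).

[CG2] A. Coste, T. Gannon, *Congruence subgroups and rational conformal field theory*, preprint, 1999.

[D] P. Deligne, *Un théorème de finitude pour la monodromie*, in Discrete Groups in Geometry and Analysis, Birkhäuser, 1987.

[DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. Reine Angew. Math. 677 (2013).

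[DNO] A. Davydov, D. Nikshych, V. Ostrik, *On the structure of the Witt group of braided fusion categories*, Selecta Math. 19 (2013).

[FSV] J. Fuchs, C. Schweigert, A. Valentino, *Bicategories for boundary conditions and for surface defects in 3-d TFT*, Comm. Math. Phys. 321 (2013).

[G] P. Godfard, *Hodge structures on conformal blocks*, arXiv:2406.07459.

[KO] A. Kirillov Jr., V. Ostrik, *On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories*, Adv. Math. 171 (2002).

[LPW] Z. Liu, S. Palcoux, J. Wu, *Fusion bialgebras and Fourier analysis*, Adv. Math. 390 (2021).

[M] M. Müger, *From subfactors to categories and topology II*, J. Pure Appl. Algebra 180 (2003).

[NRWZ] S.-H. Ng, E. Rowell, Y. Wang, Q. Zhang, *Higher central charges and Witt groups*, Adv. Math. 404 (2022).

[NS1] S.-H. Ng, P. Schauenburg, *Frobenius–Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007).

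[NS2] S.-H. Ng, P. Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, Comm. Math. Phys. 300 (2010).

[NSW] S.-H. Ng, A. Schopieray, Y. Wang, *Higher Gauss sums of modular categories*, Selecta Math. 25 (2019).

[O] V. Ostrik, *Pivotal fusion categories of rank 3*, Mosc. Math. J. 15 (2015).
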